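\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,array,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cl}[lm]{Corollary}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[lm]{Example}
\newcommand{\gt}{\mathfrak}
\newcommand{\U}{{\mathcal U}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\oF}{\overline{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Catenary enveloping algebras of non-solvable Lie algebras}
\author{Claude}
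\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A ring is called {\it catenary} if any two saturated chains of prime ideals with the same ends have the same length. Finitely generated commutative algebras have this property. Let $\gt q$ be a complex Lie algebra of finite dimension, with a Levi decomposition $\gt q=\gt s\ltimes\gt r$ and enveloping algebra $\U(\gt q)$. This paper is concerned with the following problem.
\begin{itemize}
\item[(Q1)] {\it For which $\gt q$ is\/ $\U(\gt q)$ catenary?}
\end{itemize}

A theorem of Gabber \cite{Ga}, see also \cite[Chapter~9]{KrL}, says that $\U(\gt q)$ is catenary if $\gt q$ is solvable. His method has since been applied to quantum algebras \cite{GL,GLa} and to group algebras of polycyclic-by-finite groups \cite{LL}. It shows that the Gelfand--Kirillov dimension drops by exactly one at each step of a saturated chain. That is no longer true if $\gt s\ne0$, even for $\gt q=\gt{sl}_2$. Yet $\U(\gt{sl}_2)$ is catenary. Thus the first thing to decide is this.
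\begin{itemize}
\item[(Q2)] {\it Which simple Lie algebras can occur in $\gt s$ if\/ $\U(\gt q)$ is catenary, and can they act non-trivially on $\gt r$?}
\end{itemize}

We prove in Theorem~\ref{main} that the simple Lie algebras which occur are those of rank at most two, and that the ones of types ${\sf B}_2$ and ${\sf G}_2$ have to commute with $\gt r$. Conversely, Gabber's theorem extends to the direct sum of a solvable Lie algebra and any number of simple Lie algebras of rank at most two. This settles (Q1) for all reductive Lie algebras and for all $\gt q$ such that $\gt s$ has no ideal isomorphic to $\gt{sl}_2$ or $\gt{sl}_3$. It does not settle (Q1) in full. The case in which an ideal $\gt{sl}_2$ or $\gt{sl}_3$ acts non-trivially on $\gt r$ is left aside, except for a necessary condition obtained in Section~\ref{sec-A}.

\vskip0.5ex

The prime ideals of the enveloping algebra of a reductive Lie algebra were described by Soergel \cite{So}. Inclusions between primitive ideals are governed by the Kazhdan--Lusztig cells, and in small rank they were studied already by Borho and Jantzen \cite{BJ}. The failure of catenarity in rank three is implicit in this theory, and we include a short verification of it. The new parts are the positive result, which comes with a corrected form of Tauvel's height formula \cite{Ta}, and the obstruction for semi-direct products.

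The obstruction arises when a non-solvable stabiliser degenerates along an invariant divisor. To detect it, we use two standard reductions: from an Abelian ideal to a stabiliser over a function field, and the splitting of a Heisenberg ideal. They can be found in \cite{Dix,Du2} and, in a form close to ours, in \cite[Section~1]{Y}.

All Lie algebras are finite-dimensional. The length of a chain is the number of strict inclusions in it.

\section{Basic facts on prime ideals}\label{sec-basic}

Write $d(R)$ for the Gelfand--Kirillov dimension of an algebra $R$ over $\C$, and $d_\F(R)$ if the ground field is $\F$. Primes $P\subsetneq Q$ are {\it adjacent} if no prime lies strictly between them. Every field below has the cardinality of the continuum. Its algebraic closure is therefore isomorphic to $\C$, and results on complex Lie algebras apply over it.

The following facts are standard, see \cite[Chapters 3 and 4]{Dix} and \cite{KrL}. For (F2) see \cite{Ga} or \cite[Section~1]{GL}. Put $\U=\U(\gt q)$.
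\begin{itemize}
\item[(F1)] If $P\subsetneq Q$ are primes of $\U$, then $d(\U/P)>d(\U/Q)$, and both numbers are integers.
\item[(F2)] If $P\subset Q$ are adjacent and $Q/P$ contains a non-zero normal element of $\U/P$, then $d(\U/P)=d(\U/Q)+1$.
\item[(F3)] If $\gt a$ is an ideal of $\gt q$ and $I$ is a $\gt q$-stable prime of $\U(\gt a)$, then $I\U$ is prime and $d(\U/I\U)=d(\U(\gt a)/I)+\dim\gt q/\gt a$.
\item[(F4)] If $D$ is a division ring with centre $\F$ and $B$ is an $\F$-algebra, then $I\mapsto I\otimes_\F D$ is a bijection between the ideals of $B$ and those of $B\otimes_\F D$. It matches primes with primes.
\item[(F5)] Let $B$ be an enveloping algebra over $\F$ and $I$ a prime of $B$. The primes of $B\otimes_\F\oF$ lying over $I$ are the minimal primes over $I\otimes_\F\oF$. They are Galois conjugate, and the corresponding quotients have dimension $d_\F(B/I)$ over $\oF$.
\end{itemize}
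By (F5), a chain of primes of $B$ can be lifted to $B\otimes_\F\oF$, starting from its largest term.

If $\U$ is catenary and $P\subset Q$ are primes, set
\[
\delta(P,Q)=d(\U/P)-d(\U/Q)-\hgt(Q/P).
\]
This number is additive along chains, and it is non-negative by (F1). Hence
\begin{equation}\label{mono}
\delta(P,P')\le\delta(P,Q)\quad\text{ whenever }\ P\subset P'\subset Q .
\end{equation}

We shall twice need to compute a dimension after localising.

\begin{lm}\label{lm-dim}
Let $R$ be a quotient of $\U$ and $\gt l\subset\gt q$ a subalgebra. Let $A\subset R$ be a Noetherian domain generated by a finite-dimensional $\ad\gt l$-stable subspace, with division ring of fractions $D$. Suppose that $R=A\,\U(\gt l)$ and that $A\setminus\{0\}$ is an Ore set of regular elements of $R$. Let $\F$ be the centre of $D$. Assume that one of the following holds:
\begin{itemize}
\item[\sf (a)] $A$ is commutative;
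\item[\sf (b)] $[\gt l,A]=0$, and elements of the image of $\U(\gt l)$ that are linearly independent over $\F$ remain so over $D$.
\end{itemize}
Then $d(R)=d(A)+\deg h$, where $h$ is the polynomial that gives the $\F$-dimension of the image of\/ $\F\,\U_n(\gt l)$ in the localisation of $R$ for $n\gg0$.
\end{lm}
\begin{proof}
Let $A_1\ni1$ be the generating subspace and $A_n=(A_1)^n$. Order the PBW monomials in a basis of $\gt l$ by degree and then lexicographically. The $\F$-linear relations between their images form a left ideal of the smash product $\F\#\U(\gt l)$. Call a monomial {\it standard} if it is not the leading monomial of a relation. For large $n$ there are $h(n)$ standard monomials of degree at most $n$, and they are linearly independent over $D$. This gives $d(R)\ge d(A)+\deg h$.

Choose monic relations $f_1,\ldots,f_t$ such that each non-standard monomial is divisible by one of their leading monomials. Give the basis elements of $\gt l$ positive integer weights $w_i$ such that $w_k<w_i+w_j$ for all $i,j,k$, and such that in each $f_i$ the leading monomial has strictly larger weight than the others. Choose $N$ and $0\ne c\in A_N$ so that the space $E=\{x\in\F\mid cx\in A_N\}$ contains all coefficients of the $f_i$. Then $1\in E$ and $c^nE^n\subset A_{Nn}$. Also $[\gt l,E]\subset E^2$, by the quotient rule in case {\sf (a)} and trivially in case {\sf (b)}.

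A non-standard monomial $u$ is the leading monomial of some product $u'f_i$. Expand this product. Each differentiation of a coefficient costs one more factor $E$ and lowers the weight, and so does, at no cost, each commutator in $\gt l$. Hence
\[
u\in\sum_{w(v)<w(u)}E^{w(u)-w(v)}v .
\]
By induction, each monomial of weight at most $n$ is a combination of standard monomials of degree at most $n$ with coefficients in $E^n$. Put $w=\max w_i$. Left multiplication by $c^{wn}$ embeds $A_n\U_n(\gt l)\subset R$ into a space of dimension at most $h(wn)\dim A_{Nwn+n}$. Since $A_n\U_n(\gt l)$ contains $(A_1+\gt l)^n$, the opposite inequality follows.
\end{proof}

\subsection{Abelian ideals and stabilisers}\label{sub-ab}

Let $L=G\times L'$ be a product of connected linear algebraic groups, $\gt l=\gt g\oplus\gt l'$ its Lie algebra, and $V$ an $L$-module. Take $\gt q=\gt l\ltimes V$ with $[V,V]=0$. The group $\widetilde L=L\times\C^\times$ acts on $\U=\U(\gt q)$, the second factor by scaling $V$.

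Let $X\subset V^*$ be the closure of the $\widetilde L$-orbit of a point $\alpha$. Denote by $H\subset\widetilde L$ and $\gt h\subset\gt l$ the stabilisers of $\alpha$. Then $H$ acts on $\U(\gt h)$. Let $\gt i_X\subset\cS(V)$ be the ideal of $X$. Two ideals of $\U$ are attached to $X$:
\[
A_X=\gt i_X\U\quad\text{ and }\quad P_X=\Ann_{\U}\C[X\times L'].
\]
Here $V$ acts by multiplication, and $L$ acts on $L'$ by left translations through its second factor. If $X'\subset X$ is another such orbit closure, then $\C[X'\times L']$ is a quotient module of $\C[X\times L']$. Thus
\begin{equation}\label{incl}
A_X\subset A_{X'}\quad\text{ and }\quad P_X\subset P_{X'}.
\end{equation}

\begin{lm}\label{lm-ab}
There is an inclusion preserving map $I\mapsto P(I)$ from the $H^\circ$-stable primes of $\U(\gt h)$ to the primes of $\U$ with the following properties.
\begin{itemize}
\item[\sf (i)] $d(\U/P(I))=\dim X+\dim\gt l/\gt h+d(\U(\gt h)/I)$.
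\item[\sf (ii)] $P(0)=A_X$ and $P\bigl((\gt h\cap\gt g)\U(\gt h)\bigr)=P_X$.
\item[\sf (iii)] Let $I\subset J$ be $H$-stable and $\F=\C(X)$. A chain of primes between $P(I)$ and $P(J)$ yields a chain of primes of $\U(\gt h)\otimes\oF$ of the same length between $I\otimes\oF$ and $J\otimes\oF$.
\end{itemize}
\end{lm}
\begin{proof}
The non-zero elements of $\C[X]$ are locally $\ad$-nilpotent in $\U/A_X$ and form an Ore set. Hence the primes $P$ with $P\cap\cS(V)=\gt i_X$ correspond to the primes of $R=\F\#\U(\gt l)$.

Let $\hat{\gt h}\subset\F\otimes\gt l$ consist of the elements that act on $\F$ as the zero derivation. This is a Lie algebra over $\F$, and it generates a copy $C\subset R$ of its enveloping algebra, cf. \cite[Section~1.1]{Y}. Put $k=\dim\gt l/\gt h$. Choose a basis $\partial_1,\ldots,\partial_k$ of a complement of $\hat{\gt h}$ and $x_1,\ldots,x_k\in V$ with $[\partial_i,x_j]=\delta_{ij}$. Then $R=\bigoplus_\nu C\partial^\nu$ and $[c\,\partial^\nu,x_j]=\nu_jc\,\partial^{\nu-e_j}$ for $c\in C$. Therefore each ideal $K$ of $R$ equals $\bigoplus_\nu(K\cap C)\partial^\nu$.

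We obtain a bijection, compatible with products, between the ideals of $R$ and the $\gt l$-stable ideals of $C$. In characteristic zero the minimal primes over an $\gt l$-stable ideal are $\gt l$-stable \cite[3.3.3]{Dix}. Hence $K$ is prime if and only if $K\cap C$ is prime. For the corresponding prime $P\subset\U$, Lemma~\ref{lm-dim}{\sf (a)} gives
\begin{equation}\label{dim-ab}
d(\U/P)=\dim X+k+d_\F\bigl(C/(K\cap C)\bigr).
\end{equation}

The $n$-th term of the standard filtration of $C$ is the space of rational sections of the homogeneous bundle $\widetilde L\times_H\U_n(\gt h)$. Thus the $\widetilde L$-stable ideals of $C$ correspond to the $H$-stable ideals of $\U(\gt h)$. This correspondence preserves products and Hilbert functions.

Given $I$, let $\hat I\subset C$ correspond to the finite intersection $\bigcap_{\gamma\in H}\gamma I$. If a product of $\widetilde L$-stable ideals lies in $\hat I$, then so does one of them. The minimal primes over $\hat I$ are $\widetilde L$-stable, since $\widetilde L$ has no proper subgroups of finite index. Hence $\hat I$ is prime. Let $P(I)$ be the corresponding prime of $\U$. Now {\sf (i)} follows from \eqref{dim-ab}.

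The algebra $\hat{\gt h}$ acts on $\F\otimes\C[L']$ through its projection to $\F\otimes\gt l'$, and $\U(\gt l')$ acts faithfully on $\C[L']$. So the annihilator of this module in $C$ is generated by $\hat{\gt h}\cap(\F\otimes\gt g)$. This proves {\sf (ii)}.

The generic point of $X$ is conjugate to $\alpha$ under $\widetilde L(\oF)$. This gives an isomorphism $C\otimes_\F\oF\cong\U(\gt h)\otimes\oF$, which takes the extensions of $\hat I$ and $\hat J$ to the primes $I\otimes\oF$ and $J\otimes\oF$. Part {\sf (iii)} follows from (F5).
\end{proof}

\begin{ex}\label{ex-cone}
Let $\gt l=\gt g=\gt{sl}_2$, let $V$ be the simple module of dimension $2$ or $3$, and let $X$ be the cone of highest weight vectors. Then
\[
A_X\subsetneq P_X\subsetneq V\U .
\]
The first inclusion is strict because $\gt h\neq0$. The ideal $P_X$ is homogeneous for the grading by the degree in $V$. It meets $\U(\gt{sl}_2)$ trivially, as $\C[X]$ contains infinitely many pairwise non-isomorphic simple $\gt{sl}_2$-modules. Hence $P_X\subset V\U$, and clearly $V\not\subset P_X$.
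\end{ex}

\subsection{Primitive ideals in small rank}\label{sub-prim}

Let $\gt g$ be semisimple with $N$ positive roots. A prime of $\U(\gt g)$ that has a central character is the annihilator of a simple highest weight module $L(\lambda)$, see \cite[8.5.8]{Dix} and \cite{Du}. For such an ideal $I$ define $a(I)$ by
\[
d(\U(\gt g)/I)=2(N-a(I)).
\]
Let $\lambda$ be regular and antidominant, with integral Weyl group $W$ and longest element $w_0\in W$. The primes with this central character are the ideals $I(w)=\Ann L(w{\cdot}\lambda)$ with $w\in W$. Their inclusions are given by the left Kazhdan--Lusztig preorder. Write $\cL(w)$ and $\cR(w)$ for the left and right descent sets. We use the following properties, see \cite{Ja,KL,Lu,Vo}.
\begin{itemize}
\item[(C1)] If $I(x)\subset I(y)$, then $\cR(x)\subset\cR(y)$ and $I(w_0y)\subset I(w_0x)$.
\item[(C2)] If $s$ is a simple reflection and $\ell(sx)>\ell(x)$, then $I(x)\subset I(sx)$. Equality holds if $\cL(x)\not\subset\cL(sx)$.
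\item[(C3)] $a(I(w))=a(w)$ is Lusztig's function. In particular, $a(w)=a(w^{-1})$, and $a(w)=\ell(w)$ if $w$ is the longest element of a standard parabolic subgroup.
\item[(C4)] The poset of primes with a singular central character is isomorphic, with preservation of $a$, to a poset $\{I(w)\mid\cR(w)\cap\Sigma=\varnothing\}$ for some regular $\lambda$ and some set $\Sigma$ of simple reflections of $W$ \cite{BJ}.
\end{itemize}

\begin{lm}\label{lm-two}
Suppose that $\rk\gt g\le2$. If $I\subset J$ are adjacent primes of $\U(\gt g)$ with the same central character, then $\min(a(J),2)=\min(a(I),2)+1$.
\end{lm}
\begin{proof}
By (C1), the subset in (C4) is closed under passing to smaller ideals. So we may assume that the central character is regular. If $W$ has rank at most one, the claim is clear. Otherwise $W$ is dihedral, with generators $s$ and $t$. By (C1) and (C2), the ideals are $I(e)$, the two incomparable ideals $I(s)$ and $I(t)$, and $I(w_0)$. The values of $a$ on them are $0$, $1$, $1$, and $\ell(w_0)\ge2$.
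\end{proof}

\begin{lm}\label{lm-three}
If $\gt g$ is simple and $\rk\gt g\ge3$, then $\U(\gt g)$ is not catenary.
\end{lm}
\begin{proof}
Choose a connected subdiagram with three nodes. Take $\lambda$ integral on these nodes and generic on the others. Then $W=\langle s_1,s_2,s_3\rangle$ is of type ${\sf A}_3$ or ${\sf B}_3$. Number the generators so that $s_1s_2$, $s_1s_3$, $s_2s_3$ have orders $3$, $2$, $m$, where $m\in\{3,4\}$. We abbreviate $s_is_j\cdots$ to $ij\cdots$, and compare two chains from $I(e)$ to $I(w_0)$.

The elements with $\cR(w)=\{s_1\}$ are $1$, $21$, $321$ and, if $m=4$, also $2321$, $12321$. By (C2) they all give the ideal $I(1)$. If $\cR(w)\supset\{s_1,s_2\}$, then $I(w)\supset I(121)$. In view of (C1), the chain
\[
I(e)\subsetneq I(1)\subsetneq I(121)
\]
is saturated.

The elements with $\cR(w)=\{s_3\}$ are $3$, $23$, $123$ and, if $m=4$, also $323$, $1323$, $21323$, $321323$. By (C2) the first four give $I(3)$ and the last three give $I(1323)$. Multiplying by $w_0$, we see that there are at most $m-2$ ideals $I(w)$ with $\cR(w)=\{s_1,s_2\}$. Hence a chain from $I(121)$ to $I(w_0)$ has length at most $m-2$. We have found a saturated chain from $I(e)$ to $I(w_0)$ of length at most $m$.

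On the other hand, (C2) gives
\[
I(e)\subset I(2)\subset I(132)\subset I(12132)\subset I(w_0).
\]
It also gives $I(31)=I(231)$ and $I(121)=I(3121)=I(23121)$. By (C3), the values of $a$ along this chain are $0,1,2,3,\ell(w_0)$. So its length is $4$.

If $m=4$, the chain can be refined. Since $s_1\notin\cR(12132)$, the element $12132$ is a right factor of a reduced expression of $w_0s_1$. The same is true of $2323$. Hence $I(12132)\subset I(w_0s_1)$ and $a(w_0s_1)\ge4$, while $I(w_0s_1)\neq I(w_0)$ by (C1). In both cases we have a chain of length $m+1$.
\end{proof}

\section{On direct sums}\label{sec-sum}

In this section $\gt q=\gt g\oplus\gt r$, where $\gt r$ is solvable and $\gt g=\gt g_1\oplus\ldots\oplus\gt g_n$ is a sum of simple Lie algebras of rank at most two. Let $N_i$ be the number of positive roots of $\gt g_i$, and let $Z$ be the centre of $\U(\gt g)$. Set
\[
S=Z\otimes\U(\gt r)\subset\U=\U(\gt q).
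\]
As $Z$ is a polynomial ring, $S$ is the enveloping algebra of a solvable Lie algebra.

Let $P\subset\U$ be a prime and $\gt p=P\cap S$. The ideal $\gt p$ is prime, because $\U$ is generated by $S$ and its centraliser. Hence $S/\gt p$ is a domain \cite[3.7.2]{Dix}. Let $D$ be its division ring of fractions, $\F$ the centre of $D$, and $\chi\colon Z\to\F$ the natural map.

We have $\U=\U(\gt g)\otimes_ZS$. Localisation and (F4) identify the poset of primes of $\U$ lying over $\gt p$ with the poset of primes of $\U(\gt g)\otimes\F$ with central character $\chi$. If $P$ corresponds to $I$, then the localisation of $\U/P$ is $\bigl((\U(\gt g)\otimes\F)/I\bigr)\otimes_\F D$. A prime of $\U(\gt g)\otimes\oF$ lying over $I$ is the annihilator of a module $L(\lambda_1)\otimes\ldots\otimes L(\lambda_n)$ over $\oF$. Set
\[
a_i(P)=a(\Ann L(\lambda_i)).
\]
By (F5), these integers do not depend on the choices. Lemma~\ref{lm-dim}{\sf (b)} gives
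\begin{equation}\label{dim-sum}
d(\U/P)=d(S/\gt p)+2\sum_{i=1}^n\bigl(N_i-a_i(P)\bigr).
\end{equation}

\begin{lm}\label{lm-semi}
If $P\subset Q$ are primes of $\U$, then $a_i(P)\le a_i(Q)$ for each $i$.
\end{lm}
\begin{proof}
The prime $P_i=P\cap\U(\gt g_i)$ is the annihilator of $L(\lambda_i)$ in $\U(\gt g_i)$. Let $\F_i\subset\F$ be the field generated by the image of the centre of $\U(\gt g_i)$. The coordinates of $\lambda_i$ are algebraic over $\F_i$, so $L(\lambda_i)$ is defined over $\overline{\F_i}$. Hence the above construction, applied to $P_i\subset\U(\gt g_i)$, produces the same number $a_i(P)$. We may therefore assume that $\gt q=\gt g$ is simple, and we omit the index.

Let $t(P)=d(Z/(P\cap Z))$. If $t(P)=2$, then $P\cap Z=0$. In this case $P=0$ by \cite[4.2.2]{Dix}, and $a(P)=0$. If $t(P)\le1$, then \eqref{dim-sum} and the inequality $d(\U/Q)\le d(\U/P)$ give
\[
2a(Q)-2a(P)\ge t(Q)-t(P)\ge-1 .
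\]
The left hand side is even, hence non-negative.
\end{proof}

\begin{prop}\label{prop-sum}
The algebra $\U(\gt g\oplus\gt r)$ is catenary. For each prime $P$,
\begin{equation}\label{height}
\hgt P+d(\U/P)=\dim\gt q-\sum_{i=1}^n\bigl(2a_i(P)-\min(a_i(P),2)\bigr).
\end{equation}
\end{prop}
\begin{proof}
Set
\[
\rho(P)=d(S)-d(S/(P\cap S))+\sum_{i=1}^n\min(a_i(P),2).
\]
We claim that $\rho(Q)=\rho(P)+1$ for any adjacent primes $P\subset Q$.

$\bullet$ \ Let $P\cap S\ne Q\cap S$. By Lie's theorem, the locally finite $\gt r$-module $(Q\cap S)/(P\cap S)$ contains a non-zero semi-invariant. It commutes with $\gt g$ and is thus normal in $\U/P$. Now (F2) and \eqref{dim-sum} give
\[
1=\bigl(d(S/(P\cap S))-d(S/(Q\cap S))\bigr)+2\sum_{i=1}^n\bigl(a_i(Q)-a_i(P)\bigr).
\]
The first summand is positive by (F1), and the others are non-negative by Lemma~\ref{lm-semi}. So the first equals $1$ and the others vanish, as required.

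$\bullet$ \ Let $P\cap S=Q\cap S$. Then $P$ and $Q$ correspond to adjacent primes of $\U(\gt g)\otimes\F$. Lift them to primes $\bar I\subset\bar J$ of $\U(\gt g)\otimes\oF$. These are adjacent, because distinct primes with the same contraction are incomparable by (F5). The poset of primes with a given central character over $\oF$ is the product of such posets for the $\gt g_i$. Hence $\bar I$ and $\bar J$ differ in one factor only and are adjacent there. The claim follows from Lemma~\ref{lm-two}.

Thus each saturated chain from $P$ to $Q$ has length $\rho(Q)-\rho(P)$. Since $\rho(0)=0$, we have $\hgt P=\rho(P)$. Adding \eqref{dim-sum}, we obtain \eqref{height}.
\end{proof}

For $\gt g=0$, Eq.~\eqref{height} is Tauvel's formula \cite{Ta}. It also shows that the augmentation ideal of $\U(\gt{sl}_2^{\,m})$ has height $2m$. We need this in a slightly more general form.

\begin{cl}\label{cl-short}
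Let $A$ be a Noetherian domain of at most countable dimension over $\C$, and let $\gt k=\gt{sl}_2^{\,m}$. Any chain of primes of $\U(\gt k)\otimes A$ contained in $\gt k\,\U(\gt k)\otimes A$ has length at most $2m$.
\end{cl}
\begin{proof}
These primes meet $A$ trivially. Let $\F$ be the centre of the division ring of fractions of $A$. Localisation, (F4), and (F5) turn the chain into a chain of the same length inside the augmentation ideal of $\U(\gt k)\otimes\oF$.
\end{proof}

\section{Semi-direct products}\label{sec-semi}

Let $\gt n=\C^2\oplus\C z$ be the three-dimensional Heisenberg algebra and $\gt j=\gt{sl}_2\ltimes\gt n$. Grade $\gt j$ by placing $\gt{sl}_2$, $\C^2$, $z$ in degrees $0$, $1$, $2$. Let $\tilde{\gt j}$ be the extension of $\gt j$ by the degree derivation.

\begin{lm}\label{lm-jac}
Let $\gt a=\gt j$ or $\gt a=\tilde{\gt j}$. There are graded primes
\[
0=I_0\subsetneq I_1\subsetneq I_2\subsetneq I_3\subsetneq I_4\quad\text{ and }\quad J\subset I_4
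\]
of $\U(\gt a)$ such that $d(\U(\gt a)/I_4)=\dim\gt a-4$ and $d(\U(\gt a)/J)=\dim\gt a-3$. Any chain of primes inside $J$ has length at most $2$, also after extending scalars to an algebraically closed field $\oF$.
\end{lm}
\begin{proof}
Let $\gt a=\gt j$. The adjoint action of $\xi\in\gt{sl}_2$ on $\U(\gt n)[z^{-1}]$ is the commutator with a unique $T(\xi)\in z^{-1}\cS^2(\C^2)$, where quadratic elements are symmetrised. The elements $\xi-T(\xi)$ have degree zero, commute with $\gt n$, and span a copy $\gt k$ of $\gt{sl}_2$. We have
\begin{equation}\label{split}
\U(\gt j)[z^{-1}]=\U(\gt k)\otimes\U(\gt n)[z^{-1}],
\end{equation}
see e.g. \cite[Section~1.2]{Y}. Let $J$ be the contraction to $\U(\gt j)$ of the ideal generated by $\gt k$. It is a graded prime, and $\U(\gt j)/J$ lies between $\U(\gt n)$ and $\U(\gt n)[z^{-1}]$. Hence this quotient has dimension $3$. The bound on chains follows from \eqref{split} and Corollary~\ref{cl-short}, over $\oF$ as well as over $\C$.

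The degree zero part $J_0\subset\U(\gt{sl}_2)$ of $J$ is the kernel of the oscillator homomorphism $T$. It is a prime with $d(\U(\gt{sl}_2)/J_0)=2$. Set
\[
I_1=z\,\U(\gt j),\qquad I_3=\gt n\,\U(\gt j),\qquad I_4=J_0+I_3 .
\]
Then $J\subset I_4$, because $J$ is graded. Example~\ref{ex-cone} provides a graded prime $I_2$ strictly between $I_1$ and $I_3$.

For $\gt a=\tilde{\gt j}$, extend all these ideals and use (F3). The degree derivation commutes with $\gt k$. Therefore \eqref{split} remains valid with $\gt n$ replaced by the radical of $\tilde{\gt j}$, and Corollary~\ref{cl-short} applies again.
\end{proof}

We return to the notation of Section~\ref{sub-ab}. From now on $G$ is simple and simply connected, $L'$ is reductive, and
\begin{equation}\label{setting}
\gt q=(\gt g\oplus\gt l')\ltimes V,\qquad V^*=V_\lambda\otimes E .
\end{equation}
Here $V_\lambda$ is the simple $G$-module with highest weight $\lambda\ne0$, and $E$ is a simple $L'$-module.

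Fix a highest weight vector $y\in E$. For a non-zero $x\in V_\lambda$, put $\alpha=x\otimes y$. Then $X=\overline{\widetilde L\alpha}$ is the affine cone over $\overline{G[x]}\times L'[y]$. The stabiliser $\gt h$ is the kernel of a character of $\gt g_{[x]}\oplus\gt l'_{[y]}$, and $\gt h\cap\gt g=\gt g_x$. The group $H$ acts on $\gt g$ through the stabiliser $G_{[x]}$ of the line $[x]$.

\begin{lm}\label{lm-par}
Suppose that $x$ is a highest weight vector and that the parabolic subalgebra $\gt g_{[x]}$ has a quotient isomorphic to $\tilde{\gt j}$. Then $\U(\gt q)$ is not catenary.
\end{lm}
\begin{proof}
The image $\gt a$ of $\gt h$ in $\tilde{\gt j}$ contains $[\tilde{\gt j},\tilde{\gt j}]=\gt j$. Pull the ideals of Lemma~\ref{lm-jac} back to $\U(\gt h)$, keeping their names. They are stable under the connected group $G_{[x]}$ acting on $\U(\gt a)$, hence under $H$.

Assume that $\U(\gt q)$ is catenary. By Lemma~\ref{lm-ab}{\sf (i)}, the primes $P(I_0),\ldots,P(I_4)$ are distinct and $\delta(P(I_0),P(I_4))=0$. By parts {\sf (i)} and {\sf (iii)} of the same lemma, $\delta(P(I_0),P(J))\ge3-2=1$. This contradicts \eqref{mono}.
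\end{proof}

\begin{lm}\label{lm-div}
Let $[x],[x']\in\PP(V_\lambda)$ be such that $\overline{G[x']}$ is a divisor in $\overline{G[x]}$. Suppose that $\gt g_{[x]}$ is a direct sum of $\gt k=\gt{sl}_2^{\,m}$, where $m\ge1$, and a solvable Lie algebra. Suppose further that $\U(\gt g_{x'})$ has a chain of $G_{[x']}^\circ$-stable primes from $0$ to the augmentation ideal, of length greater than $\dim\gt g_{x'}-m$. Then $\U(\gt q)$ is not catenary.

The last hypothesis is satisfied whenever $\gt g_{[x']}$ is solvable.
\end{lm}
\begin{proof}
Assume that $\U=\U(\gt q)$ is catenary. Let $X'$ and $\gt h'$ be the cone and the stabiliser attached to $x'$. We have $d(\U/A_X)=\dim\gt l+\dim X$, and similarly for $X'$. Since $X'$ is a divisor in $X$, it follows that $\delta(A_X,A_{X'})=0$.

Extend the given chain to $\U(\gt h')$ by (F3) and apply Lemma~\ref{lm-ab}. The result is a chain of the same length from $A_{X'}$ to $P_{X'}$, along which the dimension drops by $\dim\gt g_{x'}$ in total. Hence
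\[
\delta(A_X,P_{X'})=\delta(A_{X'},P_{X'})<m .
\]

On the other hand, $\gt k\subset\gt g_x$ is an $H$-stable direct summand of $\gt h$. Let $Q=P(\gt k\,\U(\gt h))$. Then $A_X\subset Q\subset P_X\subset P_{X'}$ by Lemma~\ref{lm-ab}{\sf (ii)} and \eqref{incl}. From $A_X$ to $Q$ the dimension drops by $3m$. By Lemma~\ref{lm-ab}{\sf (iii)} and Corollary~\ref{cl-short}, applied over $\oF$, we have $\hgt(Q/A_X)\le2m$. So $\delta(A_X,Q)\ge m$, which contradicts \eqref{mono}.

If $\gt g_{[x']}$ is solvable, then $\gt g_{x'}$ has a complete flag of ideals of $\gt g_{[x']}$. They generate a chain of stable primes of length $\dim\gt g_{x'}$.
\end{proof}

Let $\rk\gt g=2$ and $\lambda=k_1\varpi_1+k_2\varpi_2$. Realise the simple $G$-modules as spaces of sections of line bundles on the flag variety. Multiplication of sections defines an equivariant morphism
\begin{equation}\label{cartan}
\prod_{i:\,k_i>0}\PP(V_{\varpi_i})\to\PP(V_\lambda),\qquad([f_i])\mapsto\Bigl[\prod f_i^{k_i}\Bigr].
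\end{equation}
It is finite, since the pull-back of ${\mathcal O}(1)$ is ample. Therefore it preserves dimensions of orbits and Lie algebras of stabilisers. In looking for $[x]$ and $[x']$ we may work in the source of \eqref{cartan}. This reduces all weights $\lambda$ to three cases.

\begin{prop}\label{prop-BG}
If $\gt g$ is of type ${\sf B}_2$ or ${\sf G}_2$, then for any $\gt q$ of the form \eqref{setting} the algebra $\U(\gt q)$ is not catenary.
\end{prop}
\begin{proof}
Number the fundamental weights so that $V_{\varpi_1}$ and $V_{\varpi_2}$ have dimensions $4$ and $5$ in type ${\sf B}_2$, and dimensions $7$ and $14$ in type ${\sf G}_2$.

$\bullet$ \ Let $k_2=0$ and let $x$ be a highest weight vector. In type ${\sf B}_2$ we have $\gt g_{[x]}\cong\tilde{\gt j}$. In type ${\sf G}_2$ the nilpotent radical of $\gt g_{[x]}$ has graded components of dimensions $2,1,2$, and the quotient of $\gt g_{[x]}$ by the last of them is $\tilde{\gt j}$. Lemma~\ref{lm-par} applies in both types.

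$\bullet$ \ Let $\gt g=\gt{so}_5$ and $k_1=0$. Take for $[x]$ a non-isotropic and for $[x']$ an isotropic line in $\C^5$. Their orbit closures are $\PP^4$ and a quadric. Here $\gt g_{[x]}=\gt{so}_4$, so that $m=2$, and $\gt g_{x'}=\gt{sl}_2\ltimes\C^3$ has dimension $6$.

Let $Y\subset\C^3$ be the quadratic cone. By Example~\ref{ex-cone}, we have the chain
\[
0\subsetneq A_Y\subsetneq P_Y\subsetneq\C^3\,\U(\gt g_{x'}).
\]
Continue it by the two non-zero primes of $\U(\gt{sl}_2)$ lying in the augmentation ideal. The resulting chain has length $5$. Its terms are graded, hence stable under $G_{[x']}$. Thus Lemma~\ref{lm-div} applies.

$\bullet$ \ Let $\gt g=\gt{so}_5$ and $k_1k_2\neq0$. The stabiliser $\gt{sl}_2\oplus\gt{sl}_2$ of a non-isotropic $w\in\C^5$ splits $\C^4$ into two planes. Take $v\ne0$ in one of them and let $[x]=([v],[w])$. Then $\gt g_{[x]}$ is the sum of one $\gt{sl}_2$ and a Borel subalgebra of the other. So $\overline{G[x]}$ has dimension $5$. It contains the unique closed orbit in $\PP(V_\lambda)$, which is the flag variety and has dimension $4$. Take $[x']$ in this orbit and use Lemma~\ref{lm-div}.

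$\bullet$ \ Let $\gt g$ be of type ${\sf G}_2$ and $k_2\ne0$. Let $\gt m\cong\gt{gl}_2$ be the Levi subalgebra of a long root, with centre $\C\zeta$. The variety $\cX=\overline{G[\zeta]}\subset\PP(\gt g)$ has dimension $10$. It contains $[e]$, where $e$ is a Richardson element of a parabolic subalgebra with Levi part $\gt m$. The element $e$ is subregular, and in type ${\sf G}_2$ it is distinguished \cite{CM}. Hence $\gt g_{[e]}$ is solvable and $\dim G[e]=9$. If $k_1=0$, we apply Lemma~\ref{lm-div} to $[x]=[\zeta]$ and $[x']=[e]$.

If $k_1\ne0$, let $v\in\C^7$ be a vector of weight zero. Long roots are not weights of $\C^7$, so $\gt m v=0$. For $[x]=([v],[\zeta])$ we have again $\gt g_{[x]}=\gt m$. The variety $\overline{G[x]}$ has dimension $10$ and maps onto $\cX$. Choose a point $[x']$ of it over $[e]$. Its orbit lies in the boundary of $G[x]$ and has dimension at least $9$. Therefore $\overline{G[x']}$ is a divisor. As $\gt g_{[x']}\subset\gt g_{[e]}$ is solvable, Lemma~\ref{lm-div} finishes the proof.
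\end{proof}

It remains to pass from an arbitrary Lie algebra to one of the form \eqref{setting}.

\begin{lm}\label{lm-quot}
Let $\gt q=\gt s\ltimes\gt r$ be a Levi decomposition and $\gt g$ a simple ideal of $\gt s$ with $[\gt g,\gt r]\neq0$. Then $\gt q$ has a quotient of the form \eqref{setting}.
\end{lm}
\begin{proof}
Take a composition series $\gt r=\gt r_0\supset\gt r_1\supset\ldots$ of the $\gt q$-module $\gt r$. Its factors are Abelian Lie algebras. Let $V=\gt r_j/\gt r_{j+1}$ be the first factor on which $\gt g$ acts non-trivially, and replace $\gt q$ with $\gt q/\gt r_{j+1}$.

Now $\gt g$ acts trivially on $\gt r/V$, so its image in $\gt q/V$ is an ideal. Hence $V^{\gt g}$ is a $\gt q$-submodule of $V$, and it must be zero. By complete reducibility, $\gt q=(\gt g\oplus\gt c)\ltimes V$, where $\gt c$ is the centraliser of $\gt g$.

The kernel of the action of $\gt c$ on $V$ is an ideal of $\gt q$. Let $\gt l'$ be the quotient of $\gt c$ by it. The subalgebra $\gt g\oplus\gt l'\subset\gt{gl}(V)$ is irreducible. Thus it is reductive and its centre consists of scalars. In particular it is algebraic, and $V^*=V_\lambda\otimes E$ as in \eqref{setting}.
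\end{proof}

\begin{thm}\label{main}
Let $\gt q=\gt s\ltimes\gt r$ be a Levi decomposition of a complex Lie algebra.
\begin{itemize}
\item[\sf (i)] If\/ $\U(\gt q)$ is catenary, then all simple ideals of $\gt s$ have rank at most two, and those of types ${\sf B}_2$ and ${\sf G}_2$ commute with $\gt r$.
\item[\sf (ii)] If all simple ideals of $\gt s$ have rank at most two and $[\gt s,\gt r]=0$, then $\U(\gt q)$ is catenary.
\end{itemize}
In particular, suppose that the ideals of $\gt s$ of types ${\sf A}_1$ and ${\sf A}_2$, if there are any, commute with $\gt r$. Then $\U(\gt q)$ is catenary if and only if $\gt q$ is a direct sum of a solvable Lie algebra and simple Lie algebras of rank at most two.
\end{thm}
\begin{proof}
A quotient of a catenary ring is catenary, and each simple ideal of $\gt s$ is a quotient of $\gt q$. So the bound on the rank follows from Lemma~\ref{lm-three}. The second assertion of {\sf (i)} follows from Lemma~\ref{lm-quot} and Proposition~\ref{prop-BG}. Part {\sf (ii)} is Proposition~\ref{prop-sum}.
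\end{proof}

\section{On the types ${\sf A}_1$ and ${\sf A}_2$}\label{sec-A}

The obstruction of Lemma~\ref{lm-div} also excludes most actions of $\gt{sl}_3$.

\begin{prop}\label{prop-A}
Let $\gt q$ be of the form \eqref{setting} with $\gt g=\gt{sl}_3$. If\/ $\U(\gt q)$ is catenary, then $V_\lambda$ is an odd symmetric power of\/ $\C^3$ or of its dual.
\end{prop}
\begin{proof}
Suppose that $k_1k_2\ne0$. The open orbit in $\PP^2\times(\PP^2)^*$ has stabiliser $\gt{gl}_2$, and the flag variety is a divisor in its closure. So Lemma~\ref{lm-div} applies.

Suppose that $V_\lambda=\cS^{2k}\C^3$; the dual case is symmetric. Raising to the power $k$ is a finite equivariant morphism $\PP(\cS^2\C^3)\to\PP(V_\lambda)$. Smooth conics form an open orbit with stabiliser $\gt{so}_3$. The closure of the orbit of a pair of distinct lines is a divisor, and the stabiliser of such a pair is solvable. Lemma~\ref{lm-div} applies again.
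\end{proof}

\begin{ex}
Take $\gt g=\gt{sl}_2$, $\gt l'=\gt{sl}_2$, and $V=\C^2\otimes\C^2$. Then $\gt q$ is the complexified Poincar\'e algebra. The cones used in Section~\ref{sec-semi} consist of decomposable tensors and do not detect anything here. However, the proof of Lemma~\ref{lm-div} is valid for any semisimple $G$ if $L'$ is trivial. Apply it to $G=SL_2\times SL_2$, with $[x]$ non-isotropic and $[x']$ isotropic. Then $\gt g_{[x]}=\gt{sl}_2$ and $\gt g_{[x']}$ is a Borel subalgebra. Hence $\U(\gt q)$ is not catenary.
\end{ex}

We have not obtained a general criterion for the Lie algebras in which $\gt{sl}_2$ or $\gt{sl}_3$ acts non-trivially on the radical. The proof of Proposition~\ref{prop-sum} uses a normal element to separate two primes that differ on $\U(\gt r)$. Such an element need not exist if $[\gt s,\gt r]\ne0$, and we do not know a substitute for (F2) that works in all these cases.

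\end{document}
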